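\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Injectivity of rough Hurwitz fields and a Markus--Yamabe theorem for nonsmooth planar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Markus--Yamabe conjecture for planar vector fields of class $W^{1,2}_{\loc}$: if the Jacobian matrix is Hurwitz almost everywhere, then an isolated equilibrium is globally asymptotically stable. This covers all continuous piecewise smooth fields, and it fails in $W^{1,p}_{\loc}$ for every $p<2$.

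We also prove the conjecture for $C^{0,\alpha}$ fields with $\alpha>2/3$, under distributional sign conditions. Whether this H\"older exponent is optimal remains open.
\end{abstract}

\section{Introduction}

If the Jacobian matrix of a planar $C^1$ vector field is Hurwitz at every point, i.e., has negative trace and positive determinant, then an equilibrium attracts every trajectory. This was conjectured by Markus and Yamabe \cite{MY} and proved by Fe{\ss}ler \cite{Fe}, Glutsyuk \cite{Gl} and Gutierrez \cite{Gu}. It is false in higher dimensions \cite{CEGHM}. For a field with corners, the Jacobian matrix exists only almost everywhere, and these proofs lose their starting point, the inverse function theorem.

Here we show that the theorem survives as long as the derivative is square integrable, and that this exponent cannot be lowered. The theorem even holds for certain nowhere differentiable fields. The precise statement is Theorem \ref{main}.

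\medskip
The nonsmooth problem has mostly been studied for piecewise defined systems. For a continuous field made of two linear Hurwitz pieces the answer is positive, cf.\ \cite{FPRT,LZ}. Without continuity it is negative \cite{LM,LZ,BDLM}. To our knowledge, the continuous case with nonlinear pieces, arbitrary switching curves and junctions has been open. It is settled by Corollary \ref{pw}.

In another direction, the smooth theorem was extended to everywhere differentiable fields in \cite{FGR}, and to $C^1$ fields with degenerate Jacobian matrices in \cite{PR,Sa}. None of these results allows a corner.

\medskip
Olech \cite{Ol} reduced the smooth conjecture to the injectivity of the field, and the first part of this article is devoted to injectivity. For weakly differentiable maps, the closest result is due to Iwaniec, Kovalev and Onninen \cite{IKO}: a nonconstant quasiregular map whose divergence has a sign is locally injective, and it is injective if it is quasiregular on the whole plane. Related results are in \cite{KO,KOR}. We need a global statement without any bound at infinity.

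In the second part we turn to the dynamics. There is no linearization at the equilibrium, so even local stability needs a proof. We deduce it from the value of the index.

\section{Injectivity of rough Hurwitz fields}

We call $X:\R^2\to\R^2$ \emph{admissible} if it belongs to $W^{1,2}_{\loc}$, or to $C^{0,\alpha}_{\loc}$ for some $\alpha\in(2/3,1)$, and if
\[
\dv X\le 0\le \Det DX\quad\text{in the sense of distributions.}
\]
In the Sobolev case $\Det DX$ is the pointwise determinant. In the H\"older case it is the distributional one, recalled below. This section establishes the following theorem.

\begin{theorem}\label{inj}
Let $X$ be admissible. Then $X$ is continuous, and for every $t>0$ the map $X_t=X-t\,\id$ is an orientation preserving homeomorphism of $\R^2$ onto a convex open set.
\end{theorem}

Adding a linear map in order to make the determinant uniformly positive is a device from \v{S}ver\'ak's work \cite{Sv} on the Monge--Amp\`ere equation. Here it gives
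\begin{equation}\label{shift}
\Det DX_t=\Det DX-t\dv X+t^2\ge t^2 .
\end{equation}
We will see that \eqref{shift} forces every local index of $X_t$ to be at least one. As in \cite{IKO}, the phase portrait shows that it is at most one. The passage from local to global injectivity is a derivative-free version of the half-Reeb component argument in \cite{Gu,FGR}.

We write $a\wedge b=a_1b_2-a_2b_1$ and $a^\perp=(-a_2,a_1)$. By $B_r$ we denote the open disc of radius $r$ about the origin.

\subsection{Discreteness of the fibres}

Throughout this subsection $X$ is admissible, $t>0$ and $Y=X_t$. In the Sobolev case we use two known facts about maps $Y\in W^{1,2}_{\loc}$ with $\det DY>0$ almost everywhere. They have a continuous representative \cite{VG}, with which we always work. If in addition $|DY|^2/\det DY\in L^1_{\loc}$, then their fibres are discrete \cite{IS}. Both facts apply, by \eqref{shift}.

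In the H\"older case let $Y_\e$ be a standard mollification, with $\e=2^{-k}$, and set $\Delta=Y_{\e/2}-Y_\e$. Then
\[
dY^1_{\e/2}\wedge dY^2_{\e/2}-dY^1_\e\wedge dY^2_\e
=d\big(\Delta^1\,dY^2_{\e/2}-\Delta^2\,dY^1_\e\big),
\]
and the form in brackets is $O(\e^{2\alpha-1})$, locally uniformly. Summing over scales, we see that $\det DY_\e$ converges to a distribution, denoted by $\Det DY$ (cf.\ \cite{BN}), and that
\[
\Det DY-\det DY_\e=\dv R_\e,\qquad |R_\e|\le C\e^{2\alpha-1}\ \text{ locally.}
\]
By \eqref{shift}, $J=\Det DY$ is a measure. For $\varphi,\psi\in C_c^\infty(\R^2)$ the gradient of $\psi\,\varphi(Y_\e)$ is $O(\e^{\alpha-1})$. Since $3\alpha-2>0$, we obtain the chain rule (cf.\ \cite{CDS,GO})
\begin{equation}\label{chain}
\int\psi\,\varphi(Y_\e)\det DY_\e\,dx\to\int\psi\,\varphi(Y)\,dJ .
\end{equation}
In the Sobolev case \eqref{chain} follows from strong convergence.

\begin{lemma}\label{deg}
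Let $U$ be bounded and open, and let $y\notin Y(\partial U)$. Then $\deg(Y,U,y)\ge0$, and the inequality is strict if $y\in Y(U)$.
\end{lemma}
\begin{proof}
Let $\varphi\ge0$ have integral one and $\varphi(y)>0$, and let it be supported in a disc disjoint from $Y(\partial U)$. Let $\psi\in C_c^\infty(U)$ equal one near $U\cap Y^{-1}(\operatorname{supp}\varphi)$. For small $\e$, the left-hand side of \eqref{chain} is the degree. Hence
$\deg(Y,U,y)=\int_U\varphi(Y)\,dJ\ge t^2\int_U\varphi(Y)\,dx$.
\end{proof}

\begin{lemma}\label{disc}
The fibres of $Y$ are discrete.
\end{lemma}
\begin{proof}
Only the H\"older case remains. After adding a constant, it is enough to consider $Y^{-1}(0)$. Fix $R'<R$ and let $L$ bound the H\"older constants of the $Y_\e$ on $\overline{B_R}$.

Let $r<R$ and $y\notin Y_\e(\partial B_r)$. Divide $\partial B_r$ into consecutive arcs, the arc starting at $z$ having length $(|Y_\e(z)-y|/2L)^{1/\alpha}$; the last arc may be shorter. Along each arc the argument of $Y_\e-y$ changes by at most $\pi/6$. Along each full arc the integral of $|Y_\e-y|^{-1/\alpha}$ is at least $(3L)^{-1/\alpha}$. Therefore
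\begin{equation}\label{wind}
|\deg(Y_\e,B_r,y)|\le1+C\int_{\partial B_r}|Y_\e-y|^{-1/\alpha}\,ds .
\end{equation}
Take $\psi$ radial and nonincreasing with $1_{B_{R'}}\le\psi\le1_{B_R}$, and take $1_{B_\delta}\le\varphi\le1_{B_{2\delta}}$. The left-hand side of \eqref{chain} equals
\[
\int_{R'}^R(-\psi'(r))\int\varphi(y)\deg(Y_\e,B_r,y)\,dy\,dr .
\]
Since $1/\alpha<2$, we have $\int_{B_{2\delta}}|z-y|^{-1/\alpha}dy\le C\delta^2(\delta+|z|)^{-1/\alpha}$ for all $z$. So \eqref{shift}, \eqref{chain} and \eqref{wind} yield
\begin{equation}\label{iter}
\big|B_{R'}\cap\{|Y|<\delta\}\big|\le C\delta^2\Big(1+\int_{B_R}(\delta+|Y|)^{-1/\alpha}dx\Big),
\end{equation}
with $C$ independent of $\delta$.

Call $\beta\ge0$ good if $|B_R\cap\{|Y|<\delta\}|\le C_R\delta^\beta$ for all $R$ and all $\delta\le1$. The good exponents form an interval containing $0$. If $\beta<1/\alpha$ is good, then the integral in \eqref{iter} is $O(\delta^{\beta-1/\alpha})$, so $\beta+2-1/\alpha$ is good as well. Hence some $\beta>1/\alpha$ is good.

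Suppose that $Y^{-1}(0)$ contains a continuum with more than one point. For small $w$, its $w$-neighbourhood has area at least $cw$, and $|Y|<Cw^\alpha$ there. So $cw\le Cw^{\alpha\beta}$ for all small $w$, which is impossible. Thus $Y^{-1}(0)$ is totally disconnected.

We conclude as in \cite{TY}. Each zero has arbitrarily small neighbourhoods $U$ with $0\notin Y(\partial U)$. If such a $U$ contains $k$ distinct zeros, we enclose them in disjoint neighbourhoods of the same kind. Additivity and Lemma \ref{deg} then give $\deg(Y,U,0)\ge k$. So $U$ contains only finitely many zeros.
\end{proof}

\subsection{Zeros of area contracting fields}

In this subsection $Y$ denotes an arbitrary continuous vector field. We write $\dv Y<0$ if $\mu=-\dv Y$ is a nonnegative measure which is positive on every nonempty open set. Suppose that this holds near the closure of a Jordan domain $D$ with piecewise $C^1$ boundary. Then mollification and Green's formula give
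\begin{equation}\label{flux}
\int_{\partial D}Y\wedge dx\le-\mu(D)<0 .
\end{equation}
A \emph{solution} of $Y$ is a $C^1$ curve with $\dot\gamma=Y(\gamma)$. Uniqueness is never assumed.

\begin{lemma}\label{rec}
Let $U$ be a disc or the plane, let $\dv Y<0$ on $U$, and let $\gamma$ be a solution which is maximal in $U\setminus Y^{-1}(0)$. Then every limit point of $\gamma$ in $U$, at either end, is a zero of $Y$. Moreover, $\gamma$ does not converge to the same zero at both ends.
\end{lemma}
\begin{proof}
The curve $\gamma$ is injective. Otherwise some subarc would be a Jordan curve with zero flux, contradicting \eqref{flux}.

Suppose that $p$ is a limit point with $Y(p)\ne0$. Choose coordinates such that $p=0$ and such that $Y_1>0$ and $|Y_2|\le Y_1/10$ on a square $Q=[-\rho,\rho]^2\subset U$. Whenever $\gamma$ meets $Q\cap\{|x_2|\le\rho/2\}$, it traverses $Q$ from left to right as a graph with slope at most $1/10$. So it crosses $\Sigma=\{0\}\times[-\rho,\rho]$ infinitely often.

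Let $a_1,a_2,\dots$ be the successive crossings towards the end in question. Let $C_j$ be the Jordan curve formed by $[a_j,a_{j+1}]$ and the arc of $\gamma$ between these points. The usual Poincar\'e--Bendixson argument only uses that $\gamma$ is injective and always crosses $\Sigma$ in the same direction. It shows that $C_j$ separates the two ends of $\Sigma$ and that $(a_j)$ is monotone. Hence $a_j\to p$.

For large $j$, the curve $C_j$ avoids the two discs of radius $\rho/10$ centred at $(0,\pm\rho/3)$. Indeed, a passage through one of them crosses $\Sigma$ at a distance more than $\rho/5$ from $p$. So $C_j$ encloses one of these two discs. But the flux through $C_j$ is $O(|a_j-a_{j+1}|)$. This contradicts \eqref{flux}.

Finally, suppose that $\gamma$ converges to $a$ at both ends. Together with $a$, it bounds a Jordan domain $D$. Let $\chi_\rho\ge0$ vanish within distance $\rho$ of $a$ and equal one beyond distance $2\rho$, with $|\nabla\chi_\rho|\le C/\rho$. Green's formula for $\chi_\rho Y$ gives $\int_D\chi_\rho\,d\mu\le\int_D|Y||\nabla\chi_\rho|=O(\rho)$. So $\mu(D)=0$, a contradiction.
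\end{proof}

\begin{lemma}\label{smooth}
Let $\dv Y\le0$ near $\overline{B_r}$, let $Y(0)=0$, and let $\kappa$ be positive and continuous on $\overline{B_r}\setminus\{0\}$. Then there is a continuous field $\tilde Y$ on $B_r$ with $\dv\tilde Y<0$, which is smooth and satisfies $|\tilde Y-Y|<\kappa$ on $B_r\setminus\{0\}$.
\end{lemma}
\begin{proof}
We may assume that $\kappa(x)\le|x|$. Choose a smooth, positive, nondecreasing function $\eta$ on $(0,r]$ with $\eta(|x|)|x|<\kappa(x)/2$. Let $(\chi_j)$ be a locally finite partition of unity on $B_r\setminus\{0\}$, with compact supports. Let $Y_j$ be mollifications of $Y$, and set $Y'=\sum\chi_jY_j$. If the radii of mollification are small enough, then $|Y'-Y|<\kappa/2$ and
\[
\dv Y'=\sum\chi_j\dv Y_j+\sum\nabla\chi_j\cdot(Y_j-Y)\le\eta(|x|).
\]
Set $\tilde Y=Y'-\eta(|x|)x$ and $\tilde Y(0)=0$. Then $\dv\tilde Y\le-\eta(|x|)$ away from the origin. As $\tilde Y$ is bounded, a cut-off argument shows that this inequality holds across the origin.
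\end{proof}

We will use the isolating blocks of Conley and Easton \cite{CE}, in the following form. Let $a$ be a zero of a smooth planar field, and suppose that some neighbourhood of $a$ contains no other complete orbit. Then every neighbourhood of $a$ contains a compact connected surface $N$ with smooth boundary, having $a$ in its interior, such that the field is tangent to $\partial N$ at only finitely many points and the orbits through these points touch $N$ from outside. The exit set $N^-\subset\partial N$ is a finite union of closed arcs and circles, and the index of $a$ equals $\chi(N)-\chi(N^-)$, cf.\ \cite{Mc}.

\begin{lemma}\label{index}
Let $\dv Y<0$ on $B_r$, let $0$ be the only zero of $Y$, and let $Y$ be smooth on $B_r\setminus\{0\}$. Then the index of $0$ is at most one. If it equals one, then $0$ has arbitrarily small neighbourhoods which no solution of $Y$ leaves in forward time.
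\end{lemma}
\begin{proof}
There is a function $f$, positive away from $0$, such that $fY$ is smooth. The field $fY$ has the same index as $Y$, and the same orbits in $B_r\setminus\{0\}$. By Lemma \ref{rec}, its only complete orbit in $\overline{B_{r/2}}$ is the origin. So there are arbitrarily small blocks $N$ as above.

Since $\chi(N)\le1$ and $\chi(N^-)\ge0$, the index is at most one. If it equals one, then $N$ is a disc and $N^-$ is either empty or all of $\partial N$. The latter contradicts \eqref{flux}. So $Y$ points strictly inward on $\partial N$.
\end{proof}

\begin{proposition}\label{local}
If $X$ is admissible, then $(x,t)\mapsto(X_t(x),t)$ is a local homeomorphism on $\R^2\times(0,\infty)$, and each $X_t$ preserves orientation.
\end{proposition}
\begin{proof}
Fix $a\in\R^2$ and $t_0>0$. By Lemmas \ref{deg} and \ref{disc}, the field $Y=X_{t_0}-X_{t_0}(a)$ has an isolated zero at $a$, of index at least one. Smoothing it by Lemma \ref{smooth} with $\kappa=|Y|/2$ changes neither the zero set near $a$ nor the index. So the index equals one, by Lemma \ref{index}.

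Hence there is a disc $B$ about $a$ such that $\deg(X_t,B,y)=1$ for all $(y,t)$ near $(X_{t_0}(a),t_0)$. Every preimage contributes at least one to this degree, so there is exactly one preimage in $B$. Thus our map is injective near $(a,t_0)$, and invariance of domain applies.
\end{proof}

\subsection{Proof of Theorem \ref{inj}}

Fix $t>0$, and set $Y=X_t$ and $\sigma_0=t/2$. The next lemma is a topological substitute for the absence of small real eigenvalues of $DY$.

\begin{lemma}\label{side}
Let $|\xi|=1$, $x^*\in\R^2$ and $\sigma=\pm\sigma_0$. Set
\[
f(x)=\xi\cdot(Y(x)-Y(x^*)),\qquad l(x)=\xi\cdot(x-x^*).
\]
Assume that $\sigma l\le0$ on $V\cap\{f=0\}$ for some neighbourhood $V$ of $x^*$. Then there are points arbitrarily close to $x^*$ at which $f>0$ and $f+\sigma l>0$.
\end{lemma}
\begin{proof}
The local homeomorphism of Proposition \ref{local} is injective on the compact set $\{x^*\}\times[t/2,3t/2]$, hence on a neighbourhood of it. So there are $\rho>0$ and a continuous map $\phi:B_\rho\times[0,1]\to V$ with $\phi(0,s)=x^*$ and
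\[
(Y+s\sigma\,\id)(\phi(y,s))=(Y+s\sigma\,\id)(x^*)+y .
\]
Let $H=\{y\in B_\rho:\xi\cdot y>0\}$. For $y\in H$ we have $f+s\sigma l=\xi\cdot y>0$ at the point $\phi(y,s)$. By hypothesis, $f$ cannot vanish there. Since $f\circ\phi>0$ on $H\times\{0\}$, it is positive on the connected set $H\times[0,1]$. The points $\phi(y,1)$ with $y\in H$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Fix $x_0\in\R^2$ and set $p=Y(x_0)$. Let $S$ be the set of all $q$ such that the segment $[p,q]$ lifts, under $Y$, to a path starting at $x_0$. Denote the endpoint of this path by $Z(q)$. Since $Y$ is a local homeomorphism, $S$ is open and star-shaped, and $Z$ is continuous with $Y\circ Z=\id$. So $Z$ is an orientation preserving open embedding. If $[p,q)\subset S$ and $q\notin S$, then $|Z|\to\infty$ along $[p,q)$, because a finite limit point would allow us to extend the lift.

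We claim that $S$ is convex. Otherwise there are $q_1,q_2\in S$ such that the nondegenerate triangle $T$ with vertices $p,q_1,q_2$ is not contained in $S$. After dilating $T$ slightly about $p$, we may assume that the compact set $K=T\setminus S$ is not contained in $[q_1,q_2]$. Set $c(\xi)=\max_{y\in K}\xi\cdot y$. The set $\Xi$ of unit vectors satisfying
\[
\max(\xi\cdot q_1,\xi\cdot q_2)<c(\xi)<\xi\cdot p
\]
is open, and it contains the inner normal to $[q_1,q_2]$. For $\xi\in\Xi$, the cap $C_\xi=T\cap\{\xi\cdot y>c(\xi)\}$ lies in $S$.

\medskip
\emph{Step 1: $\xi\cdot Z$ is bounded on $C_\xi$.}
Let $M$ be the maximum of $|Z|$ on $[p,q_1]\cup[p,q_2]$. For $c(\xi)<c\le\xi\cdot p$, the slice $T_c=T\cap\{\xi\cdot y=c\}$ has its endpoints on these two sides. Fix a sign and set $m(c)=\max_{T_c}(\pm\xi\cdot Z)$. This is a continuous function of $c$.

If $m(c)>M$, then the maximum is attained at an interior point $y^*$ of $T$. So Lemma \ref{side} applies at $x^*=Z(y^*)$ with $\sigma=\pm\sigma_0$. It yields $c'>c$, arbitrarily close to $c$, such that
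\[
c'+\sigma_0m(c')>c+\sigma_0m(c).
\]
Let $c_1>c$ be the first level at which $m=M$. It exists because $m(\xi\cdot p)\le M$. By what we have just shown, the function $s\mapsto s+\sigma_0m(s)$ can attain its maximum over $[c,c_1]$ only at $c_1$. Hence $m(c)\le M+\diam T/\sigma_0$.

\medskip
\emph{Step 2: three rays.}
For $\xi\in\Xi$ choose $y_\xi\in K$ with $\xi\cdot y_\xi=c(\xi)$. Then $[p,y_\xi)\subset C_\xi$. Along this segment $|Z|\to\infty$, while $\xi\cdot Z$ stays bounded. So $Z/|Z|$ converges to $\xi^\perp$ or to $-\xi^\perp$.

Choose $\xi_1,\xi_2,\xi_3$ in a short arc of $\Xi$, in counterclockwise order, for which the sign is the same. Set $v_j=y_{\xi_j}-p$. The three limit directions differ, so the points $y_{\xi_j}$ are distinct. Each of them is the first point outside $S$ on its ray from $p$, so these rays are distinct too.

For all $i,j$ we have $\xi_i\cdot v_j\le\xi_i\cdot v_i<0$. Hence
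\[
(\xi_i\wedge\xi_j)(v_i\wedge v_j)
=(\xi_i\cdot v_i)(\xi_j\cdot v_j)-(\xi_i\cdot v_j)(\xi_j\cdot v_i)\le0 .
\]
As the $v_j$ lie in an open half-plane, it follows that the segments $[p,y_{\xi_j})$, $j=1,2,3$, leave $p$ in clockwise order.

Their images under $Z$ are three proper arcs which meet only at $x_0$. Such arcs have the same cyclic order at $x_0$ and at infinity. At $x_0$ this order is clockwise, because $Z$ preserves orientation. At infinity it is the order of the limit directions, which is counterclockwise. This contradiction shows that $S$ is convex.

\medskip
\emph{Step 3.}
Write $x\sim x'$ if $x$ and $x'$ are joined by a path which $Y$ maps to an affinely parametrized segment. The points related to $x_0$ form the open set $Z(S)$. Since $S$ is convex, any two of them are related to each other. As $x_0$ was arbitrary, $\sim$ is an equivalence relation with open classes. So $Z(S)=\R^2$, and $Y$ is the inverse of $Z$.
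\end{proof}

\section{Global stability}

\subsection{Main result}

A zero $a$ of a continuous field $X$ is \emph{stable} if, for each $r>0$, all solutions starting close enough to $a$ remain within distance $r$ of $a$ in forward time. It is \emph{globally asymptotically stable} if, in addition, every maximal solution exists for all positive times and converges to $a$.

\begin{theorem}\label{main}
Let $X$ be admissible, with $\dv X<0$. Then every isolated zero of $X$ is globally asymptotically stable. In particular, this holds if $X\in W^{1,2}_{\loc}(\R^2,\R^2)$ and $DX$ is Hurwitz almost everywhere.
\end{theorem}

\paragraph{Remarks.}
\begin{enumerate}[(i)]
\item The example $X=(-x_1,0)$ shows that the zero must be assumed to be isolated. This assumption holds automatically if $\Det DX$ is locally bounded below by positive constants. Indeed, the proof of Lemma \ref{disc} then applies to $X$ itself, because it is local.
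\item The H\"older case includes nowhere differentiable fields. A simple example is $X=(-x_1,w(x_1)-x_2)$, where $w\in C^{0,\alpha}$ is a Weierstrass function.
\end{enumerate}

\begin{corollary}\label{pw}
Let $X$ be continuous, and let $(R_i)$ be a locally finite cover of $\R^2$ by closed sets. Assume that on each $R_i$ the field $X$ agrees with a $C^1$ field $X^i$, defined near $R_i$, such that $DX^i$ is Hurwitz on $R_i$. Then every zero of $X$ is globally asymptotically stable.
\end{corollary}
\begin{proof}
A continuous selection of finitely many $C^1$ maps is locally Lipschitz, cf.\ \cite[Chapter 4]{Sch}. Moreover, $DX=DX^i$ almost everywhere on $R_i$. The zeros of $X^i$ in $R_i$ are nondegenerate, so the zeros of $X$ are isolated. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Flux between nearby curves}

The following lemma adapts the flux argument of \cite{Ol} to continuous fields and to approximate solutions.

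Let $Y$ be continuous with $\dv Y\le0$ on an open set $U$. Let $\nu$ be a smooth unit vector field on $U$ with $Y\wedge\nu>0$, and denote its flow by $\Phi_s$. Let $\gamma\in C^1([0,T],U)$ satisfy $\dot\gamma\wedge\nu>0$. Let $\ell>0$ be continuous on $[0,T]$ and such that the closed disc $D_\tau$ with centre $\gamma(\tau)$ and radius $\ell(\tau)$ lies in $U$. We set
\[
\Psi(\tau,s)=\Phi_s(\gamma(\tau)),\qquad
F(\tau,s)=\Big|\int_0^s(Y\wedge\nu)(\Psi(\tau,s'))\,ds'\Big| .
\]

\begin{lemma}\label{tube}
Assume that $|s_0|<\ell(0)$ and that
\begin{equation}\label{small}
F(0,s_0)+\int_0^\tau|Y(\gamma)\wedge\dot\gamma|
<\ell(\tau)\min_{D_\tau}Y\wedge\nu\quad\text{for all }\tau\in[0,T].
\end{equation}
Then every maximal solution of $Y$ starting at $\Psi(0,s_0)$ begins by traversing a curve $\tau\mapsto\Psi(\tau,s(\tau))$, $\tau\in[0,T]$, with $|s(\tau)|<\ell(\tau)$.
\end{lemma}
\begin{proof}
On the strip $|s|\le\ell(\tau)$, the map $\Psi$ is an orientation preserving $C^1$ immersion with $\partial_s\Psi=\nu$. Lift the solution to this strip. Since $Y\wedge\nu>0$, the coordinate $\tau$ increases along the lift at a rate bounded below. So the lift is a graph $s(\tau)$ until it reaches $\tau=T$ or $|s|=\ell(\tau)$.

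Let $s\neq0$ on $(\tau_1,\tau_2)$. We apply Stokes' theorem to the pullback of $Y\wedge dx$, on the region between the graph and the axis $s=0$. To do so we first mollify $Y$, which preserves $\dv Y\le0$, and then pass to the limit. The form vanishes along the graph. For either sign of $s$ we find
\[
F(\tau_2,s(\tau_2))\le F(\tau_1,s(\tau_1))+\int_{\tau_1}^{\tau_2}|Y(\gamma)\wedge\dot\gamma| .
\]
As $F(\tau,0)=0$, it follows that $F(\tau,s(\tau))$ never exceeds the left-hand side of \eqref{small}. But $F(\tau,\pm\ell(\tau))$ is at least the right-hand side. So the lift reaches $\tau=T$.
\end{proof}

\subsection{Proof of stability}

Let $X$ be as in Theorem \ref{main}. We may assume that the isolated zero is the origin.

\begin{lemma}\label{below}
The origin has index one, and $\inf_{|x|\ge r}|X(x)|>0$ for every $r>0$.
\end{lemma}
\begin{proof}
We may assume that $\overline{B_r}$ contains no other zero. Set $\delta=\min_{\partial B_r}|X|$. Since $X_t(0)=0$, Theorem \ref{inj} gives $\deg(X_t,B_r,0)=1$. Letting $t\to0$, we see that $\deg(X,B_r,y)=1$ whenever $|y|<\delta$.

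Suppose that $|x|>r$ and $|X(x)|<\delta$. Then $\deg(X_t,B_r,X_t(x))=1$ for small $t>0$. So the value $X_t(x)$ is also attained in $B_r$, which contradicts Theorem \ref{inj}.
\end{proof}

In particular, the origin is the only zero. By Lemma \ref{rec}, a solution which is maximal in $\R^2\setminus\{0\}$ therefore tends to $0$ or to infinity at each of its ends. We fix a smooth unit vector field $\nu$ on $\R^2\setminus\{0\}$, close to $X^\perp/|X|$, such that $X\wedge\nu\ge|X|/2$.

\begin{proposition}\label{stab}
The origin is stable.
\end{proposition}
\begin{proof}
Otherwise there are $r>0$ and solutions $\gamma_j:[-T_j,0]\to\overline{B_r}$ with $|\gamma_j(0)|=r$ and $\gamma_j(-T_j)\to0$. A subsequence converges to a solution in $\overline{B_r}$ which either starts at the origin or is defined on $(-\infty,0]$. If it meets the origin, we discard everything up to the last such time. If not, then it tends to the origin as $\tau\to-\infty$. In both cases we obtain a solution
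\[
\gamma:(\tau_-,0]\to\overline{B_r}\setminus\{0\},\qquad
|\gamma(0)|=r,\qquad \gamma(\tau)\to0\ \text{ as }\tau\to\tau_- .
\]
Set $\ell=|\gamma|/2$ and $m(\tau)=\frac14\ell(\tau)\min_{D_\tau}|X|$. We claim that there is a positive continuous function $\kappa\le|X|/4$ on $\overline{B_{2r}}\setminus\{0\}$ such that
\begin{equation}\label{fine}
\int_{\tau_-}^\tau\kappa(\gamma)|\dot\gamma|<m(\tau)\quad\text{for all }\tau\in(\tau_-,0].
\end{equation}
To see this, let $0=\tau_0>\tau_1>\dots$ converge to $\tau_-$. The arcs $\gamma([\tau_{k+1},\tau_k])$ form a locally finite family in the punctured disc. So we can choose $\kappa$ such that the integral over $[\tau_{k+1},\tau_k]$ is less than $2^{-k-1}\min_{[\tau_{k+1},0]}m$ for every $k$. This implies \eqref{fine}.

Let $Y$ be the field on $B_{2r}$ obtained from $X$ and $\kappa$ by Lemma \ref{smooth}. Its only zero is the origin, with index one. Moreover,
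\[
Y\wedge\nu\ge|X|/4,\qquad |Y(\gamma)\wedge\dot\gamma|\le\kappa(\gamma)|\dot\gamma| .
\]
By \eqref{fine}, Lemma \ref{tube} applies on each interval $[\tau_k,0]$, with $s_0=0$. So the solution of $Y$ starting at $\gamma(\tau_k)$ leaves $B_{r/2}$. Since $\gamma(\tau_k)\to0$, this contradicts Lemma \ref{index}.
\end{proof}

\subsection{Proof of global attraction}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{stab}, a solution which reaches the origin stays there. So every maximal solution tends to $0$ or to infinity in forward time, and all those starting in some disc $B_{2\rho}$ tend to $0$. Let $A$ be the set of points from which some solution tends to $0$. Let $A'$ be the set of points from which some solution tends to infinity. Then $A\cup A'=\R^2$.

Let $x_0\ne0$, and let $\gamma$ be a solution with $\gamma(0)=x_0$, continued to small negative times. Every point near $x_0$ is of the form $\Phi_{s_0}(\gamma(\tau_0))$ with $s_0$ and $\tau_0$ small. We apply Lemma \ref{tube} with $Y=X$ and constant $\ell$, starting at time $\tau_0$. The integral in \eqref{small} then vanishes.

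Suppose that $\gamma$ tends to $0$. Choose $T$ with $\gamma(T)\in B_\rho\setminus\{0\}$, and choose $\ell<\rho$ so small that the discs $D_\tau$, $\tau\le T$, avoid the origin. The lemma shows that solutions starting near $x_0$ enter $B_{2\rho}$. Hence $A$ is open.

Suppose that $\gamma$ tends to infinity. Then it stays outside $B_{2\ell}$ for some $\ell>0$. By Lemma \ref{below}, the right-hand side of \eqref{small} is bounded below by a positive constant along all of $\gamma$. So \emph{every} maximal solution starting near $x_0$ follows $\gamma$ within distance $\ell$, and therefore tends to infinity. Hence $A'$ is open and disjoint from $A$.

Since $0\in A$ and the plane is connected, $A'$ is empty.
\end{proof}

\subsection{Optimality of the Sobolev exponent}

\begin{proposition}
For every $p\in[1,2)$ there is a continuous field $X\in W^{1,p}_{\loc}(\R^2,\R^2)$ with two distinct asymptotically stable zeros, such that $\tr DX<-1$ and $\det DX>1$ almost everywhere.
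\end{proposition}

We use staircase laminates, as introduced in \cite{Fa}, together with the following fact \cite[Lemma 3.2]{MS}. Let $\sum\lambda_j\delta_{A_j}$ be a laminate of finite order with barycentre $A$ and distinct atoms, let $\Omega$ be bounded and open, and let $\delta>0$ be small. Then there is a piecewise affine Lipschitz map $u$ which agrees with $Ax$ on $\partial\Omega$ and satisfies $|u-Ax|<\delta$, such that $|Du-A_j|<\delta$ on a set of measure $\lambda_j|\Omega|$ for each $j$. Countably many affine pieces are allowed.

\begin{proof}
Let $\mathcal O=\{\tr B<-1\}$ and $\mathcal H=\mathcal O\cap\{\det B>1\}$, and write $\langle B\rangle=1+|B|$. We claim that each $A\in\mathcal O$ is the barycentre of a laminate $\lambda$ of finite order, supported in $\mathcal O$, with
\begin{equation}\label{lam}
\int\langle B\rangle^p\,d\lambda\le C_p\langle A\rangle^p,\qquad
\int_{\mathcal O\setminus\mathcal H}\langle B\rangle^p\,d\lambda\le\tfrac14\langle A\rangle^p .
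\end{equation}
We keep the diagonal of $A$ fixed. Let $(b,c)$ denote the matrix whose off-diagonal entries are $2\langle A\rangle b$ and $2\langle A\rangle c$. It lies in $\mathcal H$ if $bc\le-1$. Splitting one entry at a time, we write $A$ as a laminate of the four matrices $(\pm1,\pm1)$. For $k=1,\dots,n-1$ we then split
\begin{align*}
(k,k)&=\tfrac1{k+2}(-1,k)+\tfrac{k+1}{k+2}(k+1,k),\\
(k+1,k)&=\tfrac1{k+2}(k+1,-1)+\tfrac{k+1}{k+2}(k+1,k+1),
\end{align*}
and we treat $(-k,-k)$ symmetrically. Step $k$ deposits mass $O(k^{-3})$ on matrices in $\mathcal H$ of size $O(k\langle A\rangle)$. The mass remaining at $\pm(n,n)$ is at most $4(n+1)^{-2}$. Since $p<2$, we obtain \eqref{lam} for large $n$.

Now let $X^0(x)=(g(x_1),-3x_2)$, where
\[
g(s)=-s\ \text{ for }s\le\tfrac12,\qquad g(s)=s-1\ \text{ for }\tfrac12\le s\le\tfrac32,\qquad g(s)=2-s\ \text{ for }s\ge\tfrac32 .
\]
Then $DX^0\in\mathcal O$ almost everywhere, and $DX^0\in\mathcal H$ outside the strip $\frac12\le x_1\le\frac32$. We divide this strip into unit squares and work on each square separately.

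Given $X^j$, let $\Omega_j$ be the union of its affine pieces with gradient outside $\mathcal H$. Set $E_j=\int_{\Omega_j}\langle DX^j\rangle^p$. On each of these pieces we realize the laminate \eqref{lam}, with tolerances whose sum is at most $2^{-j}$. Since $\mathcal O$ and $\mathcal H$ are open, small tolerances yield a continuous, piecewise affine $X^{j+1}\in W^{1,p}$ with gradient in $\mathcal O$ and with
\[
E_{j+1}\le\tfrac12E_j,\qquad \|DX^{j+1}-DX^j\|_p^p\le CE_j,\qquad \|X^{j+1}-X^j\|_\infty\le2^{-j}.
\]
So $X^j$ converges uniformly and in $W^{1,p}$ to a field $X$, without changing its values on the boundary of the square. As $|\Omega_j|\to0$, we have $DX\in\mathcal H$ almost everywhere. Outside the strip $X=X^0$, so $(0,0)$ and $(2,0)$ are linear sinks.
\end{proof}

We close by noting that the H\"older exponent $2/3$ enters only through the chain rule \eqref{chain}. The hypotheses of Theorem \ref{main} make sense for every $\alpha>1/2$. We do not know whether its conclusion holds for $1/2<\alpha\le2/3$.

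\end{document}
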